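\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theo}[equation]{Theorem}
\newtheorem{pr}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{fact}[equation]{Fact}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\newenvironment{remark}{\par\medskip\refstepcounter{equation}\noindent
\textbf{Remark \theequation.}\ }{\par\medskip}
\newenvironment{demo}[1][]{\par\medskip\noindent\textbf{Proof#1:}\ }
{\hfill\rule{0.5em}{0.5em}\par\medskip}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ima}{Im}
\newcommand{\de}{\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mean}[1]{\langle #1\rangle}

\title{On the spectrum of $1$-forms and the volume\\ of collapsing manifolds}
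\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Bounds on curvature and diameter keep the first eigenvalue of the Laplacian on
functions away from zero. To state this, let $\lambda_{p,1}(M,g)$ denote the
smallest positive eigenvalue of $\Delta=\de\delta+\delta\de$ on the $p$-forms of
$(M,g)$. Throughout, manifolds are closed and connected, and need not be
orientable.

\begin{theo}[\cite{gr}, \cite{ly80}]\label{th:functions}
If $(M^n,g)$ satisfies $\Ric\geq-bg$ and $\diam(M,g)\leq d$, then
$\lambda_{0,1}(M,g)\geq c_0(n,b,d)>0$.
\end{theo}

Differential forms behave otherwise. B.~Colbois and G.~Courtois showed in
\cite{cc1} that $\lambda_{1,1}$ can tend to zero while the sectional curvature
$K$ and the diameter stay bounded, and that the volume must then tend to zero as
well. For a nontrivial circle bundle collapsing onto its base, they found that
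the small eigenvalue has the order of the squared length of the fibres
\cite{cc2}. This leads to the following problem (see \cite[\S4.2]{ja05}).

\begin{question}\label{qu}
When curvature and diameter are bounded, does $\Vol^2(M,g)$ control
$\lambda_{p,1}(M,g)$ from below?
\end{question}

P.~Jammes settled the case of $1$-forms on principal torus bundles.

\begin{theo}[{\cite[Theorem 26]{jath}}, \cite{ja04}]\label{th:jammes}
Fix an integer $n$, reals $a,d>0$, and a manifold $(N,h)$ with $\dim N<n$. For
suitable $\varepsilon_0>0$ and $C>0$ depending only on these data, the inequality
$$\lambda_{1,1}(M,g)\geq C\cdot\Vol^2(M,g)$$
holds for every $(M^n,g)$ with $|K|\leq a$ and $\diam(M,g)\leq d$ that admits a
principal $T^k$-fibration over $(N,h)$ which is an $\varepsilon$-Hausdorff
approximation with $\varepsilon<\varepsilon_0$.
\end{theo}

His proof, the only one we know of, uses Abresch's smoothing and the
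Cheeger--Fukaya--Gromov theory \cite{cfg} to make the metric invariant. It then
deforms the metric until the fibres are totally geodesic and the connection has
harmonic curvature, reduces the problem to invariant forms, and estimates the
determinant of a generalized Euler class.

We give a short proof that needs none of these steps. It makes no use of the
fibration, so it yields the following statement, which answers
Question~\ref{qu} for $p=1$.

\begin{theo}\label{th:main}
For every integer $n$ and all reals $a,d>0$ there is a constant $C(n,a,d)>0$
such that every $(M^n,g)$ with $|K|\leq a$ and $\diam(M,g)\leq d$ satisfies
$$\lambda_{1,1}(M,g)\geq C\cdot\Vol^2(M,g).$$
\end{theo}

\begin{remark}
Theorem~\ref{th:jammes} follows at once, with any $\varepsilon_0$ and with a
constant independent of $(N,h)$.
\end{remark}

\begin{remark}
The exponent $2$ cannot be lowered when $n\geq3$. The Berger sphere with fibres
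of length $2\pi\varepsilon$ has volume $2\pi^2\varepsilon$ and has the eigenvalue
$4\varepsilon^2$ on $1$-forms \cite{cc1}. Multiplying by a fixed flat torus gives
examples in higher dimensions.
\end{remark}

The idea is to turn the eigenvalue into a volume. Given a coclosed eigenform
$\alpha$ with eigenvalue $\lambda$, we equip $P=M\times S^1$ with the metric
$g+\lambda^{-1}(\de\theta+\alpha)^2$, so that
$$\Vol(P)=2\pi\,\Vol(M)/\sqrt\lambda .$$
It then suffices to bound $\Vol(P)$ from above, and this is a problem about
functions. The Ricci curvature of $P$ is bounded below (Section~\ref{s:geom}).
Since $\alpha$ is orthogonal to the closed forms, $P$ has a spectral gap
(Section~\ref{s:gap}). The gap makes balls grow exponentially until they fill
half of $P$, whereas the circle action allows only polynomial growth, and this
bounds the volume (Section~\ref{s:vol}). Section~\ref{s:end} concludes the proof
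and examines the curvature hypothesis. Besides Theorem~\ref{th:functions}, we
quote only the Weitzenb\"ock and O'Neill formulas, the Bishop--Gromov inequality
and the Li--Yau Harnack inequality.

The individual tools have a history. Uniform bounds for eigenforms go back to
P.~Li \cite{li} and S.~Gallot \cite{ga}. A.~Boulanger and G.~Courtois \cite{bc}
used them to bound the coexact spectrum of $1$-forms from below by a filling
constant, and C.~G.~Rudd \cite{ru} reproved that inequality by treating the
eigenform as a magnetic potential. Section~\ref{s:gap} is a quantitative form of
Shigekawa's criterion \cite{sh} for a magnetic ground state to have zero energy;
an upper bound for this energy involving the coexact spectrum appears in
\cite{ceis}. Section~\ref{s:vol} combines the growth estimate of Gromov and
Milman \cite{gm} with a covering argument of Ruzsa's type \cite{rz}. To our
knowledge, what is new is the volume comparison on $P$, and
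Theorem~\ref{th:main} in this generality.

\numberwithin{equation}{section}

\section{Geometry of the circle bundle of an eigenform}\label{s:geom}

\subsection{Uniform norm of eigenforms}

After replacing $g$ by $d^{-2}g$ and $a$ by $ad^2$, we may assume that
$\diam(M,g)\leq1$. In the Weitzenb\"ock formula $\Delta=\nabla^*\nabla+W_p$ on
$p$-forms, the term $W_p$ is linear in the curvature tensor, and $W_1=\Ric$.
Hence there is $b=b(n,a)>0$ such that
\begin{equation}\label{hyp}
\diam(M,g)\leq1,\qquad \Ric\geq-b,\qquad W_2\geq-b .
\end{equation}
We shall use nothing else about $M$, and \emph{all constants below depend only on
$n$ and $b$}. We write $\mean f$ for the mean value of a function $f$ on $M$.

\begin{lem}\label{lem:mean}
There is a constant $H\geq1$ such that, if $f\geq0$ is a smooth function on $M$
and $\Delta f\leq sf$ for some $s\geq0$, then $\max f\leq He^s\mean f$.
\end{lem}

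\begin{demo}
The Harnack inequality of Li and Yau \cite[Theorem 2.2]{ly86} states that, if
$\Ric\geq-b$, every positive solution $w$ of the heat equation on
$M\times(0,\infty)$ satisfies $w(x,1)\leq H\,w(y,2)$ whenever $\dist(x,y)\leq1$,
with $H=H(n,b)\geq1$.

Assume $f\not\equiv0$ and take $w(\cdot,t)=e^{-t\Delta}f$. Since $e^{-t\Delta}$
preserves positivity, $\partial_tw=-e^{-t\Delta}\Delta f\geq-sw$. Thus
$f(x)\leq e^sw(x,1)\leq He^sw(y,2)$ for all $x,y\in M$. Now average over $y$,
recalling that the heat flow preserves the mean.
\end{demo}

On any manifold where $W_p\geq-b$, a real or complex $p$-form with
$\Delta\omega=\lambda\omega$ satisfies
\begin{equation}\label{bochner}
\Delta|\omega|^2=2\lambda|\omega|^2-2(W_p\omega,\omega)-2|\nabla\omega|^2
\leq2(\lambda+b)|\omega|^2 .
\end{equation}
In the rest of this section and in the next, $\alpha$ is a real $1$-form on $M$
such that
\begin{equation}\label{alpha}
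\delta\de\alpha=\lambda\alpha,\qquad 0<\lambda\leq1,\qquad\mean{|\alpha|^2}=1 .
\end{equation}
Being coexact, $\alpha$ is $L^2$-orthogonal to every closed form. Both $\alpha$
and $\de\alpha$ are eigenforms of $\Delta$ with eigenvalue $\lambda$, and
$\mean{|\de\alpha|^2}=\lambda$. So (\ref{bochner}) and Lemma~\ref{lem:mean} give,
at every point,
\begin{equation}\label{sup}
|\alpha|^2\leq A,\qquad|\de\alpha|^2\leq A\lambda,
\qquad\text{where }A=He^{2(1+b)}\geq1 .
\end{equation}

\subsection{The metric and its curvature}

Let $S^1=\R/2\pi\Z$, with coordinate $\theta$, and put
$$P=M\times S^1,\qquad \eta=\lambda^{-1/2}(\de\theta+\alpha),\qquad
\hat g=g+\eta^2 .$$
The circle acts on $(P,\hat g)$ by isometries, and the projection $P\to M$ is a
Riemannian submersion. Its fibres all have length $2\pi\lambda^{-1/2}$. They are
geodesics, because they are the orbits of the unit Killing field
$U=\lambda^{1/2}\partial_\theta$. In particular,
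\begin{equation}\label{volP}
\Vol(P,\hat g)=2\pi\lambda^{-1/2}\Vol(M,g),
\end{equation}
and an $S^1$-invariant function has the same mean and the same Laplacian whether
it is regarded as a function on $P$ or on $M$.

\begin{pr}\label{pr:ricci}
The Ricci curvature of $(P,\hat g)$ is at least $-\kappa$, where $\kappa=b+A$.
\end{pr}

\begin{demo}
Let $F=\de\eta=\lambda^{-1/2}\de\alpha$, viewed as a $2$-form on $M$. Then
$\delta F=\lambda^{1/2}\alpha$, so (\ref{sup}) gives $|F|^2\leq A$ and
$|\delta F|\leq\sqrt A$. Identify a vector $X$ of $M$ with its horizontal lift.
For a circle bundle with geodesic fibres, O'Neill's formulas \cite[9.36]{be} read
\begin{gather*}
\Ric_P(U,U)=\tfrac12|F|^2,\qquad |\Ric_P(X,U)|=\tfrac12|\delta F(X)|,\\
\Ric_P(X,X)=\Ric_M(X,X)-\tfrac12|i_XF|^2 .
\end{gather*}
If $Z=X+tU$ is a unit vector, then $2|t||X|\leq1$, and therefore
$\Ric_P(Z,Z)\geq-b-\frac12A-\frac12\sqrt A\geq-\kappa$.
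\end{demo}

\section{Spectrum of the bundle on functions}\label{s:gap}

We have no bound yet on the diameter of $P$, so Theorem~\ref{th:functions} does
not apply to it. Its conclusion holds nevertheless.

\begin{pr}\label{pr:gap}
There is a constant $\mu_0>0$ such that $\lambda_{0,1}(P,\hat g)\geq\mu_0$.
\end{pr}

\begin{demo}
Let $\mu=\lambda_{0,1}(P,\hat g)$; we may assume $\mu\leq1$. The circle acts on
the complex eigenspace of $\mu$, which therefore contains a function
$$u(x,\theta)=v(x)e^{im\theta},\qquad m\in\Z,\qquad\mean{|v|^2}=1 .$$
If $m=0$, then $v$ is an eigenfunction on $M$, and $\mu\geq c_0(n,b,1)$ by
Theorem~\ref{th:functions}.

Suppose $m\neq0$, and set $Dv=\de v-imv\alpha$. Then
$\de u=e^{im\theta}(Dv+im\lambda^{1/2}v\,\eta)$, so the function
$$|\de u|^2=|Dv|^2+m^2\lambda|v|^2$$
is $S^1$-invariant. Its mean is $\mu$. By Proposition~\ref{pr:ricci} and by
(\ref{bochner}), applied on $P$ to the eigenform $\de u$, it satisfies
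$\Delta|\de u|^2\leq2(1+\kappa)|\de u|^2$. Lemma~\ref{lem:mean}, applied on $M$,
now gives
$$|Dv|^2\leq He^{2(1+\kappa)}\mu .$$
It remains to show that $\max|Dv|\geq\frac12$, for we can then take
$\mu_0=\min\{c_0,(4H)^{-1}e^{-2(1+\kappa)}\}$.

Assume instead that $|Dv|<\frac12$ everywhere. Along a unit speed geodesic
$\gamma$ of $M$, the function
$$t\longmapsto v(\gamma(t))\exp\Bigl(-im\int_0^t\alpha(\gamma')\Bigr)$$
has modulus $|v(\gamma(t))|$, and its derivative has modulus
$|Dv(\gamma')|<\frac12$. Since $\max|v|\geq1$ and $\diam(M,g)\leq1$, we get
$|v|>\frac12$ on all of $M$. Hence $\beta=\Ima(\de v/v)$ is a smooth closed
$1$-form on $M$, and
$$|\beta-m\alpha|=|\Ima(Dv/v)|<1$$
at every point. But $\alpha$ is orthogonal to $\beta$, so
$\mean{|\beta-m\alpha|^2}=\mean{|\beta|^2}+m^2\geq1$. This is a contradiction.
\end{demo}

\section{Circle actions and volume}\label{s:vol}

The next statement is independent of the preceding construction.

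\begin{pr}\label{pr:vol}
Let $P$ be a Riemannian manifold of dimension $n+1$ with $\Ric\geq-\kappa$ and
$\lambda_{0,1}(P)\geq\mu_0>0$. Suppose that $S^1$ acts on $P$ by isometries, and
that every point of $P$ is within distance $1$ of the orbit of a point $o$. Then
$\Vol(P)\leq V_0(n,\kappa,\mu_0)$.
\end{pr}

Let $B_r$ be the closed ball of radius $r$ about $o$, and let $V(r)$ be its
volume. Let $V_\kappa(r)$ be the volume of a ball of radius $r$ in the simply
connected $(n+1)$-dimensional space form with $\Ric=-\kappa$. The Bishop--Gromov
inequality says that $V(r)/V_\kappa(r)$ is nonincreasing and at most $1$. We
compare two estimates for the growth of $V$.

\begin{fact}\label{ft:poly}
With $\nu=V_\kappa(5)/V_\kappa(1/2)$, we have $V(j+2)\leq(j+1)^\nu\,V(2)$ for
every integer $j\geq1$.
\end{fact}

\begin{demo}
Consider subsets $S\subset S^1$ such that the points $s\cdot o$, $s\in S$, lie in
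$B_4$ and are at mutual distances greater than $1$. The balls $s\cdot B_{1/2}$
are then disjoint and contained in $B_5$, so $|S|\leq V(5)/V(1/2)\leq\nu$. Choose
such an $S$ maximal.

A point of $B_3$ is within distance $1$ of a point of the orbit of $o$. That
point lies in $B_4$, so by maximality it is within distance $1$ of $S\cdot o$.
Thus $B_3\subset S\cdot B_2$. For $r\geq2$, every point of $B_{r+1}$ is within
distance $r-2$ of $B_3$, whence $B_{r+1}\subset S\cdot B_r$. By induction,
$B_{j+2}\subset S^j\cdot B_2$, where $S^j$ is the set of products of $j$ elements
of $S$. As $S^1$ is commutative, such a product is determined by the number of
times each element of $S$ occurs in it. Hence $|S^j|\leq(j+1)^\nu$.
\end{demo}

\begin{fact}\label{ft:exp}
If $r>0$ and $V(r+1)\leq\frac12\Vol(P)$, then
$V(r+1)\geq(1+\frac{\mu_0}2)V(r)$.
\end{fact}

\begin{demo}
Let $\varphi$ be equal to $1$ on $B_r$, to $r+1-\dist(o,\cdot)$ on
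$B_{r+1}\setminus B_r$, and to $0$ elsewhere. The Cauchy--Schwarz inequality
gives $(\int\varphi)^2\leq V(r+1)\int\varphi^2\leq\frac12\Vol(P)\int\varphi^2$.
By the variational characterization of $\lambda_{0,1}$,
$$V(r+1)-V(r)\geq\int_P|\de\varphi|^2
\geq\mu_0\Bigl(\int_P\varphi^2-\frac{(\int_P\varphi)^2}{\Vol(P)}\Bigr)
\geq\frac{\mu_0}2\,V(r),$$
as claimed.
\end{demo}

\begin{demo}[ of Proposition \ref{pr:vol}]
Choose an integer $j=j(\nu,\mu_0)\geq1$ such that
$(1+\frac{\mu_0}2)^j>(j+1)^\nu$. If we had $V(j+2)\leq\frac12\Vol(P)$, then
Fact~\ref{ft:exp} for $r=2,\dots,j+1$ would give
$V(j+2)\geq(1+\frac{\mu_0}2)^jV(2)$, contradicting Fact~\ref{ft:poly}. Therefore
$\Vol(P)<2V(j+2)\leq2V_\kappa(j+2)$.
\end{demo}

\section{Small eigenvalues of $1$-forms}\label{s:end}

\subsection{Lower bound by the volume}

\begin{demo}[ of Theorem \ref{th:main}]
Normalize the metric so that (\ref{hyp}) holds. Let
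$\lambda=\lambda_{1,1}(M,g)$, and let $\alpha$ be a real eigenform for $\lambda$
with $\mean{|\alpha|^2}=1$.

If $\delta\alpha\neq0$, then $\delta\alpha$ is an eigenfunction with eigenvalue
$\lambda$, and $\lambda\geq c_0$ by Theorem~\ref{th:functions}. So if
$\delta\alpha\neq0$ or $\lambda>1$, we have $\lambda\geq\min\{1,c_0\}$. This is
enough, because Bishop's inequality bounds $\Vol(M,g)$ from above in terms of $n$
and $b$.

In the remaining case $\alpha$ satisfies (\ref{alpha}), and we form
$(P,\hat g)$. Lifting minimal geodesics of $M$ horizontally shows that every
point of $P$ is within distance $1$ of any given fibre. By
Propositions~\ref{pr:ricci} and~\ref{pr:gap}, we can apply
Proposition~\ref{pr:vol}. Together with (\ref{volP}), it gives
$2\pi\lambda^{-1/2}\Vol(M,g)\leq V_0$, that is,
$$\lambda_{1,1}(M,g)\geq\frac{4\pi^2}{V_0^2}\,\Vol^2(M,g),$$
which proves the theorem.
\end{demo}

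\subsection{Curvature hypothesis and forms of higher degree}

The sectional curvature entered only through (\ref{hyp}). In low dimension, two
observations made in \cite{bc} about the filling inequality apply here as well.

\begin{cor}
\begin{enumerate}
\item If $n=3$, Theorem~\ref{th:main} remains true with $\Ric\geq-ag$ in place of
$|K|\leq a$.
\item If $n\leq4$ and $M$ is orientable, Theorem~\ref{th:main} holds for
$\lambda_{p,1}$ in every degree $p$.
\end{enumerate}
\end{cor}

\begin{demo}
In dimension $3$, the Hodge star, which is defined locally, conjugates $W_2$ to
$\Ric$. This proves the first point. For the second, every positive eigenvalue of
$\Delta$ has a coexact eigenform of some degree $q\leq n-1$, and $*\de$ maps this
form to a coexact eigenform of degree $n-1-q$. One of these two degrees is at
most $1$. Since $\de$ maps nonconstant eigenfunctions to eigenforms of degree
$1$, the eigenvalue is at least $\lambda_{1,1}(M,g)$.
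\end{demo}

The bound on $W_2$ served only for the estimate of $|\de\alpha|$ in (\ref{sup}).
The degree matters more, since only a $1$-form defines a connection on a circle
bundle. Thus the method does not decide Question~\ref{qu} for $2\leq p\leq n-2$
when $n\geq5$, nor the following one.

\begin{question}
For $n\geq4$, does Theorem~\ref{th:main} still hold if $|K|\leq a$ is replaced by
a lower bound on the Ricci curvature?
\end{question}

\end{document}
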